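# Optimal Rates for Vector Quantile Regression and Autoregression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear quantile regression extends to $d$-dimensional responses through a linear program introduced by Carlier, Chernozhukov, and Galichon in 2016. To our knowledge, no rate of convergence is known for it. We show that, with $T$ observations and $k$ regressors, its ranks and an associated quantile predictor have risk of order $(k/T)^{2/d}$ for $d\ge3$ and $(k/T)\log(eT/k)$ for $d=2$, and that no predictor does better. The bounds are non-asymptotic and allow for misspecification. They hold for independent data and for uniformly ergodic autoregressions, in the latter case with one more logarithm when $d=2$. Nothing is assumed about the regressors, and the conditional distributions only need bounded densities and bounded supports. The main tool is an extension of the Ajtai–Komlós–Tusnády matching theorem to points carrying arbitrary vector-valued masses.

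## 1 Introduction

Quantile regression (Koenker and Bassett, 1978) and quantile autoregression (Koenker and Xiao, 2006) recover a whole conditional distribution by linear programming. They need no bandwidth, and adding a covariate or a lag does not change the exponent in their rate of convergence. A multivariate theory should keep both features.

Measure transportation supplies the multivariate quantiles (Chernozhukov et al., 2017; Hallin et al., 2021), and there are two main ways to estimate their conditional versions. The first transports a reference measure to a kernel estimate of the conditional distribution. It was proposed for regression by del Barrio, González-Sanz, and Hallin (2025), and for autoregression by González-Sanz, Hallin, and Yao (2025), henceforth GHY. For first-order autoregressions with smooth densities and $d>4$, GHY bound a local squared error by $T^{-1/d}$. They do not expect this bound to be sharp, and they observe that the method meets the curse of dimensionality twice, in the conditioning variable and in the response.

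The second way is the *vector quantile regression* of Carlier, Chernozhukov, and Galichon (2016), henceforth CCG. It models the conditional quantile map as a linear function of $k$ regressors and solves one transport problem under a mean-independence constraint. Much is known about its duality theory and computation (Carlier et al., 2017, 2022; Kato and Wang, 2026a,b), but we know of no rate for its empirical version. Sharp rates for transport maps and potentials are available without covariates (Hütter and Rigollet, 2021; Manole et al., 2024; González-Sanz, Mordant, and Sheng, 2026). The survey of del Barrio, González-Sanz, Loubes, and Rodríguez-Vítores (2025) lists minimax rates for conditional transport maps as an open problem. One difficulty with the CCG program is that its dual potential is a convex function of the response and the regressors jointly, so entropy bounds for convex functions give exponents that deteriorate with $k$.

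This paper determines the rate of vector quantile regression and autoregression. For $d\geq3$, the risk, which is a form of squared error, is at most a constant times
$$(k/T)^{2/d}+\text{approximation error},$$
and the first term is the minimax rate for prediction, jointly in $k$ and $T$. Consistency therefore requires only $k=o(T)$ and a vanishing approximation error. The regressors may be heavy-tailed or collinear, and may have arbitrary leverage. The conditional densities may be discontinuous, and their supports disconnected. We also bound the conditional coverage error of prediction regions and, under local regularity, the errors of the quantile maps and of the regression coefficients.

The results rest on a matching theorem. Attach arbitrary fixed vectors of $\mathbb R^k$ to $n$ random points. We show that all $k$ weighted empirical measures can be made exactly uniform by a single randomized displacement of the points, at the cost per point of matching $n/k$ unweighted points.

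**Outline of the paper.** Section 2 introduces the population concepts and the assumptions. Section 3 defines the estimators and states the matching theorem, the rates, and the lower bound. Section 4 gives applications. The proofs are in the Appendix.

## 2 Center-Outward Quantiles

### 2.1 Conditional quantile functions

Throughout, $d\ge2$ and $\mathbb B$ is the closed unit ball of $\mathbb R^d$. The spherical uniform $\mu_d$ is the law of a uniform direction multiplied by an independent uniform radius in $[0,1]$. A covariate $S$ takes values in a standard Borel space $\mathcal S$, and the response $Y\in\mathbb R^d$ has conditional distribution ${\rm P}(\cdot|S)$.

**Assumption 2.1.** For every $s$, ${\rm P}(\cdot|s)$ has a density bounded by $\Lambda$ and a support of diameter at most $D$.

By McCann (1995), there is a unique continuous convex $\varphi_s:\mathbb B\to\mathbb R$ with $\varphi_s(0)=0$ whose gradient pushes $\mu_d$ to ${\rm P}(\cdot|s)$. Put $\psi_s(y):=\max_{u\in\mathbb B}\{\langle u,y\rangle-\varphi_s(u)\}$.

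**Definition 2.1.** The *conditional center-outward quantile* and *distribution functions* are $\mathbf Q(\cdot|s):=\nabla\varphi_s$ and $\mathbf F(\cdot|s):=\nabla\psi_s$. The *conditional rank* of $Y$ is $U:=\mathbf F(Y|S)$.

These maps have jointly measurable versions (CCG, Theorem 2.1; GHY, Lemma 2.1). The rank $U$ has law $\mu_d$, is independent of $S$, and satisfies $Y=\mathbf Q(U|S)$ a.s.

We measure the error of a proposed rank $v\in\mathbb B$ by the Fenchel–Young loss
$$\ell(v;s,y):=\varphi_s(v)+\psi_s(y)-\langle v,y\rangle\ge0 .$$
Almost surely, $\ell(\cdot;S,Y)$ is convex, is $D$-Lipschitz, and vanishes at $U$. In particular, it is at most $2D$.

The next assumption is needed only for statements about $\mathbf Q$. For a set $\mathcal K$, let $\mathcal K_\rho$ be its closed $\rho$-neighborhood.

**Assumption 2.2** (Local regularity). The set $\mathcal K$ is compact, $\mathcal K_{2\rho}\subset{\rm int}(\mathbb B)\setminus\{0\}$, and every $\varphi_s$ is $\mathcal C^2$ on $\mathcal K_{2\rho}$ with $L^{-1}{\rm I}\le\nabla^2\varphi_s\le L\,{\rm I}$.

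For a given $s$, such bounds hold when the support is convex and the density is Hölder and bounded away from zero on it (Figalli, 2018; del Barrio et al., 2020).

**Lemma 2.1.** *Let Assumption 2.1 hold and put $\kappa:=8d^2\Lambda D^{d-1}$.*

*(i) Every $\mathbb B$-valued random vector $V$ defined jointly with $(S,Y)$ satisfies*
$$\big(\mathbb E[\|V-U\|\mid S]\big)^2\le\kappa\,\mathbb E[\ell(V;S,Y)\mid S].$$

*(ii) Under Assumption 2.2, $\ell(v;s,\mathbf Q(u|s))\ge\frac{\rho}{4L}\|v-u\|^2$ for all $u\in\mathcal K_\rho$ and $v\in\mathbb B$.*

Part (i) is in the spirit of the stability estimates of Carlier, Delalande, and Mérigot (2025).

### 2.2 Regression and autoregression

**Assumption 2.3.** The pairs $(S_t,Y_t)_{t\ge1}$ form a time-homogeneous Markov chain. Given $S_t$ and all earlier pairs, $Y_t$ has law ${\rm P}(\cdot|S_t)$. There are an integer $q\ge1$, a number $\varepsilon\in(0,1]$, and a probability measure $\zeta$ such that, for every state $(s,y)$ of the chain,
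$$\mathbb P(S_{t+q}\in\cdot\mid S_t=s,\,Y_t=y)\ge\varepsilon\,\zeta .$$

Regression with i.i.d. pairs is the case $q=\varepsilon=1$. For an autoregression of order $p$, take $Y_t=X_t$ and $S_t=(X_{t-1},\dots,X_{t-p})$. The display is then Doeblin's condition, that is, uniform ergodicity. Stationarity is not required. We write $U_t:=\mathbf F(Y_t|S_t)$ and $\ell_t:=\ell(\cdot;S_t,Y_t)$.

### 2.3 Linear quantile models

Let $z:\mathcal S\to\mathbb R^k$ be any measurable map whose components span a space containing the constants, and put $Z_t:=z(S_t)$. The linear model of CCG states that, for some $B:\mathbb B\to\mathbb R^k$ with Jacobian matrix $\beta$,
$$\varphi_s(u)=z(s)^\top B(u),\qquad\text{so that}\qquad\mathbf Q(u|s)=\beta(u)^\top z(s).\tag{2.1}$$
We do not assume (2.1) unless we say so. The *approximation error* is
$$\mathcal A_T:=\inf_B\max_{t\le T+1}\mathbb E\,a_B(S_t),\qquad a_B(s):=\min\big\{{\rm osc}(\varphi_s-z(s)^\top B),\ {\rm Lip}(\varphi_s-z(s)^\top B)^2\big\}.$$
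Here $B$ ranges over continuous maps, and ${\rm osc}$ and ${\rm Lip}$ denote the oscillation and the Lipschitz constant on $\mathbb B$. Under (2.1), $\mathcal A_T=0$.

## 3 Estimation and Prediction

### 3.1 Empirical ranks and prediction quantiles

Let $\nu$ be a probability measure on $\mathbb B$, typically $\mu_d$ or a grid approximating it. For a finite index set $I$, the CCG program is
$$\text{maximize }\sum_{t\in I}\int\langle u,Y_t\rangle\,\pi_t({\rm d}u)\quad\text{subject to}\quad\sum_{t\in I}Z_t\,(\pi_t-\nu)=0,\tag{3.1}$$
over probability measures $\pi_t$ on $\mathbb B$. The feasible set is nonempty, convex, and weakly compact, so a solution $\widehat\pi$ exists and can be chosen measurably. For a grid, (3.1) is a finite linear program. An *empirical rank* $\widehat U_t$ is a draw from $\widehat\pi_t$.

We predict $Y_{T+1}$ from $\mathcal F_T:=\sigma(S_1,Y_1,\dots,S_T,Y_T,S_{T+1})$. Let
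$$I_T:=\{1\le t\le T+1:\ t\equiv T+1\ ({\rm mod}\ q)\}.$$
This set contains all indices in the i.i.d. case, and a fixed fraction of them in general. Let $\widehat\psi_T(y)$ be the value of (3.1) for $I=I_T$ when the unobserved $Y_{T+1}$ is replaced by $y$. The feasible set does not depend on $y$. Hence $\widehat\psi_T$ is convex and 1-Lipschitz, and the mean of any optimal $\widehat\pi_{T+1}$ is a subgradient at $y$.

**Definition 3.1.** The *empirical prediction distribution function* $\widehat{\mathbf F}_T$ is a measurable selection of $\partial\widehat\psi_T$. The *empirical prediction quantiles* and *regions* are
$$\widehat{\mathbb Q}_T(u):=\{y:u\in\partial\widehat\psi_T(y)\},\qquad\widehat{\mathcal R}_T(\tau):=\bigcup_{\|u\|\le\tau}\widehat{\mathbb Q}_T(u).$$

The quantiles are cyclically monotone, and the regions are closed and nested, whether or not (2.1) holds.

**Remark 3.1.** Adding the candidate $y$ to the sample is the device of conformal prediction. Gibbs, Cherian, and Candès (2025) use it in univariate quantile regression, and Ndiaye (2025) in optimal transport without regressors.

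### 3.2 A matching theorem

For $0<x\le1$, put
$$r_d(x):=\begin{cases}x\log(e/x)&\text{if }d=2,\\ x^{2/d}&\text{if }d\ge3,\end{cases}$$
and put $r_d(x):=1$ for $x>1$.

**Theorem 3.1.** *Let $z_1,\dots,z_n\in\mathbb R^k$ be arbitrary. There is a coupling of two samples $(U_t)_{t\le n}$ and $(U_t')_{t\le n}$, each with law $\mu_d^{\otimes n}$, such that, almost surely,*
$$\sum_{t=1}^nz_t\big\{\mathbb P(U_t'\in\cdot\mid U_1,\dots,U_n)-\mu_d\big\}=0,\tag{3.2}$$
*and, for a constant $C_d$ depending only on $d$,*
$$\frac1n\sum_{t=1}^n\Big(\mathbb E\|U_t'-U_t\|^2+\mathbb E\big\|\mathbb E[U_t'-U_t\mid U_t]\big\|\Big)\le C_d\,r_d(k/n).\tag{3.3}$$

**Remark 3.2.** For $k=1$ and $z_t=1$, the bound on the first term of (3.3) is the classical matching bound, due in the plane to Ajtai, Komlós, and Tusnády (1984). If the $z_t$ are the indicators of $k$ groups of equal size, each group must be matched separately. The theorem says that no design is more costly than this one, up to a constant. The bound on the second term shows that the mean displacement is of second order, which is why we need no smoothness of $\varphi_s$.

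### 3.3 Consistency rates

Let $1\le k\le T$. Put $\gamma_T:=r_d(k/T)$, except that $\gamma_T:=r_2(k/T)\log(eT/k)$ when $d=2$ and $\varepsilon<1$. With $W_1$ the Wasserstein distance, set
$$\Gamma_T:=\gamma_T+\mathcal A_T+W_1(\nu,\mu_d).$$
The symbol $\lesssim$ hides constants that depend only on $d$ and on $\Lambda,D,q,\varepsilon$, and also on $\mathcal K,\rho,L$ when Assumption 2.2 is in force. They never depend on $T$, $k$, or $z$.

**Theorem 3.2.** *Under Assumptions 2.1 and 2.3, every measurable solution of (3.1) with $I=\{1,\dots,T\}$ satisfies*
$$\frac1T\sum_{t=1}^T\mathbb E\,\ell_t(\widehat U_t)\lesssim\Gamma_T\qquad\text{and}\qquad\frac1T\sum_{t=1}^T\mathbb E\|\widehat U_t-U_t\|\lesssim\Gamma_T^{1/2}.$$

The same rates hold out of sample. Let $\Delta_T(u):=\sup\{\|y-\mathbf Q(u|S_{T+1})\|:y\in\widehat{\mathbb Q}_T(u)\}$, with $\Delta_T(u):=\infty$ if $\widehat{\mathbb Q}_T(u)$ is empty.

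**Theorem 3.3.** *Let Assumptions 2.1 and 2.3 hold.*

*(i) The prediction distribution function satisfies*
$$\mathbb E\,\ell_{T+1}\big(\widehat{\mathbf F}_T(Y_{T+1})\big)\lesssim\Gamma_T,\qquad\mathbb E\big\|\widehat{\mathbf F}_T(Y_{T+1})-\mathbf F(Y_{T+1}|S_{T+1})\big\|\lesssim\Gamma_T^{1/2}.$$

*(ii) The prediction regions satisfy*
$$\mathbb E\int_0^1\Big|\mathbb P\big(Y_{T+1}\in\widehat{\mathcal R}_T(\tau)\mid\mathcal F_T\big)-\tau\Big|\,{\rm d}\tau\lesssim\Gamma_T^{1/2}.$$

*(iii) If Assumption 2.2 also holds, then $\mathbb E\int_{\mathcal K}(\Delta_T\wedge1)^2\,{\rm d}\mu_d\lesssim\Gamma_T$.*

CCG estimate the coefficient $\beta$ from the dual of (3.1). For $\nu=\mu_d$ and $I=\{1,\dots,T\}$, the dual is
$$\text{minimize }\sum_{t}\Big(b_t+Z_t^\top\!\int B\,{\rm d}\mu_d\Big)\quad\text{subject to}\quad b_t+Z_t^\top B(u)\ge\langle u,Y_t\rangle\ \text{ for all }t,u,$$
over $b\in\mathbb R^T$ and bounded Borel $B$. Solutions exist (Section A.3.3). Let $(\widehat b,\widehat B)$ be a measurable choice, and let $\widehat\beta_h(u)$ be the matrix with columns $\{\widehat B(u+he_i)-\widehat B(u)\}/h$, where $e_1,\dots,e_d$ are the coordinate vectors.

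**Theorem 3.4.** *Under (2.1) and Assumptions 2.1–2.3, for all $0<h\le\rho/2$ and $\lambda>0$,*
$$\frac1T\sum_{t=1}^T\mathbb E\,\mu_d\Big\{u\in\mathcal K:\big\|(\widehat\beta_h(u)-\beta(u))^\top Z_t\big\|>\lambda\Big\}\lesssim\frac h\lambda+\frac{\gamma_T^{1/2}}h .$$

Thus the fitted quantiles have error of order $h$ in probability, for every step size with $h/\gamma_T^{1/2}\to\infty$, however slowly.

### 3.4 Optimality

**Theorem 3.5.** *Let $\mathcal K$ be compact with nonempty interior and $\mathcal K_{2\rho}\subset{\rm int}(\mathbb B)\setminus\{0\}$. There are $c,\Lambda,D,L>0$, depending only on $d,\mathcal K,\rho$, with the following property. For all $1\le k\le T$, there are $k$ regressors and a finite family of models satisfying (2.1) and Assumptions 2.1 and 2.2 such that all predictors $\widetilde{\mathbf F}:\mathbb R^d\to\mathbb B$ and $\widetilde{\mathbf Q}:\mathbb B\to\mathbb R^d$ based on $\mathcal F_T$ obey*
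$$\max\ \mathbb E\,\ell_{T+1}\big(\widetilde{\mathbf F}(Y_{T+1})\big)\ge c\,r_d(k/T),$$
$$\max\ \mathbb E\int_{\mathcal K}\big(\|\widetilde{\mathbf Q}-\mathbf Q(\cdot|S_{T+1})\|\wedge1\big)^2{\rm d}\mu_d\ge c\,r_d(k/T),$$
*where the maxima are over the family. The family can be chosen to consist of i.i.d. regressions, or of first-order autoregressions satisfying Assumption 2.3 with $q=2$ and $\varepsilon=1/2$.*

**Remark 3.3.** Theorems 3.3 and 3.5 identify the minimax risk up to constants for regression in every dimension $d\ge2$, and for autoregression in every dimension $d\ge3$. For planar autoregression, a factor $\log(eT/k)$ remains between the two bounds. We do not claim that the coverage bound in Theorem 3.3(ii) is sharp.

## 4 Applications

### 4.1 Location-scale autoregressions

Let $X_t=m(S_t)+\sigma(S_t)\epsilon_t$, with scalar $\sigma>0$ and i.i.d. innovations having quantile function $\mathbf Q_\epsilon$. Then $\mathbf Q(u|s)=m(s)+\sigma(s)\mathbf Q_\epsilon(u)$. Model (2.1) holds as soon as $\sigma$ and the components of $m$ lie in the span of the regressors. A VAR($p$) model, for instance, needs $k=dp+1$. Under Assumptions 2.1 and 2.3, with $\nu=\mu_d$ and $d\ge3$, the risk is $O(T^{-2/d})$ for every fixed order $p$. This is the rate for a transport map without covariates.

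### 4.2 Nonparametric models

**Corollary 4.1.** *Let Assumptions 2.1 and 2.3 hold for a stationary chain with $\mathbb E\|Y_1\|<\infty$. Let $z$ and $\nu$ depend on $T$, with $k=o(T)$ and $\nu\to\mu_d$ weakly. Suppose that the $L^1$ distance, under the law of $S_1$, from each bounded measurable function to the span of the regressors tends to zero. Then $\Gamma_T\to0$.*

No continuity in $s$ is needed here. For a rate, suppose that $\mathcal S=[0,1]^m$ and that $s\mapsto\mathbf Q(u|s)$ lies in a Hölder ball of order $\alpha$, uniformly in $u$. Take piecewise polynomial regressors. Interpolating $s\mapsto\varphi_s$ gives $\mathcal A_T=O(k^{-2\alpha/m})$. For $d\ge3$ and $\nu=\mu_d$, the best choice of $k$ then yields the risk $O(T^{-2\alpha/(\alpha d+m)})$. For $m=d$ and $\alpha=2$ this is $T^{-4/(3d)}$. GHY obtain $T^{-1/d}$ for $d>4$, under smoothness of the densities rather than of the quantiles.

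### 4.3 Mixing processes

Replace Assumption 2.3 by stationarity and absolute regularity, with mixing coefficients $\beta_{\rm mix}$, and let $q$ be any lag. The pairs indexed by $I_T$ are within total variation distance $(T/q)\beta_{\rm mix}(q)$ of an i.i.d. sample (Yu, 1994). Since the loss is bounded, Theorem 3.3(i) holds with $\gamma_T$ replaced by $r_d(kq/T)+(T/q)\beta_{\rm mix}(q)$, with constants free of $q$. Geometric mixing thus costs only a logarithmic factor.

## A Appendix: Proofs

### A.1 Proof of Lemma 2.1

(i) Fix $s$, a coordinate vector $e$, and $\eta>0$. Put $H(y):=\psi_s(y+\eta e)+\psi_s(y-\eta e)-2\psi_s(y)\ge0$. If $\psi_s$ is differentiable at $y$ and $v\in\mathbb B$, then
$$\psi_s(y\pm\eta e)\ge\psi_s(y)\pm\eta\langle v,e\rangle-\ell(v;s,y),\qquad\psi_s(y\mp\eta e)\ge\psi_s(y)\mp\eta\langle\mathbf F(y|s),e\rangle .$$
Adding these gives $\eta|\langle v-\mathbf F(y|s),e\rangle|\le\ell(v;s,y)+H(y)$.

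Since $\psi_s$ is convex and 1-Lipschitz, the integral of $H$ along any line parallel to $e$ is at most $2\eta^2$. The support of ${\rm P}(\cdot|s)$ lies in a cube of side $D$, so $\int H\,{\rm dP}(\cdot|s)\le2\Lambda D^{d-1}\eta^2$. Hence
$$\mathbb E\big[|\langle V-U,e\rangle|\mid S\big]\le\eta^{-1}\mathbb E[\ell(V;S,Y)\mid S]+2\Lambda D^{d-1}\eta .$$
Minimize over $\eta$ and sum over the $d$ coordinates.

(ii) For $\|v-u\|\le\rho$, Taylor's formula gives the lower bound $\|v-u\|^2/(2L)$. For $\|v-u\|>\rho$, convexity along the segment from $u$ to $v$ gives the lower bound $\rho\|v-u\|/(2L)$. The claim follows because $\|v-u\|\le2$ and $\rho<1$. $\square$

### A.2 The matching theorem

#### A.2.1 Three preparatory lemmas

The first lemma is a variance form of the decomposition into nearly low-dimensional convex pieces by repeated bisection. This method goes back to Payne and Weinberger (1960) and Lovász and Simonovits (1993), and, for several constraints, to Gromov (2003).

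We use three classical facts.

- An odd continuous map from the unit sphere of $\mathbb R^{N+1}$ to $\mathbb R^N$ has a zero (Borsuk–Ulam).
- A standard Gaussian vector conditioned on a convex set of positive probability has covariance at most ${\rm I}$ (Brascamp and Lieb, 1976).
- A real log-concave variable $\xi$ satisfies $(\mathbb E|\xi|)^2\ge c_0\mathbb E\xi^2$, with a universal $c_0\in(0,1)$ (Borell, 1974).

**Lemma A.1.** *Let $G$ be standard Gaussian in $\mathbb R^m$, and let $g:\mathbb R^m\to\mathbb R^N$ be bounded and measurable. There is a finite $\sigma$-field $\mathcal P\subset\sigma(G)$ such that*
$$\mathbb E[g(G)\mid\mathcal P]=\mathbb E\,g(G),\qquad\mathbb E\|G-\mathbb E[G\mid\mathcal P]\|^2\le2N .$$

*Proof.* If $m\le N$, the trivial $\sigma$-field works. Let $m>N$, and assume without loss of generality that $\mathbb E\,g(G)=0$. Call a convex set $C$ of positive probability *balanced* if $\mathbb E_C\,g(G)=0$, where $\mathbb E_C$ is expectation given $G\in C$.

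Let $C$ be balanced. Let $a:=\mathbb E_CG$, and let $1\ge\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of the conditional covariance, with sum $v(C)$. Then $v(C)\le N+m\lambda_{N+1}$. On the unit sphere of the span of the first $N+1$ eigenvectors, the map
$$\theta\mapsto\mathbb E_C\big[g(G)\,{\rm sign}\langle\theta,G-a\rangle\big]\in\mathbb R^N$$
is odd, and it is continuous by dominated convergence. Choose a zero $\theta$ and put $\xi:=\langle\theta,G-a\rangle$. The hyperplane $\{\xi=0\}$ passes through $a$, so it cuts $C$ into two convex sets of positive probability. The integrals of $g$ over these sets are equal and sum to zero, so both sets are balanced.

By the law of total variance, the cut lowers the average of $v$ by
$$\mathbb E_C\big\|\mathbb E_C[G-a\mid{\rm sign}\,\xi]\big\|^2\ge\mathbb E_C\big(\mathbb E_C[\xi\mid{\rm sign}\,\xi]\big)^2\ge(\mathbb E_C|\xi|)^2\ge c_0\lambda_{N+1}\ge\frac{c_0}m\big(v(C)-N\big).$$
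Start from $\mathbb R^m$ and cut every piece at every round. The average $v_i$ of $v$ after $i$ rounds satisfies $v_{i+1}-N\le(1-c_0/m)(v_i-N)$. Hence $v_i\le2N$ after finitely many rounds. $\square$

**Lemma A.2.** *Let $W$ have independent coordinates, each with a log-concave density supported on an interval of length at most $l$. Let $g$ be bounded and measurable with values in $\mathbb R^N$. There is a finite $\sigma$-field $\mathcal P\subset\sigma(W)$ such that $\mathbb E[g(W)\mid\mathcal P]=\mathbb E\,g(W)$ and $\mathbb E\|W-\mathbb E[W\mid\mathcal P]\|^2\le8Nl^2$.*

*Proof.* Let $f$ and $F$ be the density and distribution function of one coordinate. The function $\iota:=f\circ F^{-1}$ is concave on $(0,1)$, since its derivative is $(\log f)'\circ F^{-1}$. As $\iota\ge0$, the ratio $\iota(x)/x$ is nonincreasing. Therefore
$$l\ge\int_x^1\frac{{\rm d}y}{\iota(y)}\ge\frac{x\log(1/x)}{\iota(x)} .$$
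The standard normal distribution function $\Phi$ satisfies
$$\Phi'(\Phi^{-1}(x))\le x\sqrt{2\log(1/x)}\le2x\log(1/x)\qquad\text{for }x\le1/2 .$$
Thus $\Phi'\circ\Phi^{-1}\le2l\,\iota$ on $(0,1/2]$, and by reflection on all of $(0,1)$. This says that the increasing map $F^{-1}\circ\Phi$ is $2l$-Lipschitz.

Hence $W=\Psi(G)$ with $G$ standard Gaussian and $\Psi$ injective and $2l$-Lipschitz. Apply Lemma A.1 to $g\circ\Psi$, and note that
$$\mathbb E\|W-\mathbb E[W\mid\mathcal P]\|^2\le\mathbb E\|\Psi(G)-\Psi(\mathbb E[G\mid\mathcal P])\|^2\le 8Nl^2 .\qquad\square$$

The third lemma is a variant of the union bound for projections of Gao (2015). It lets us add squared displacements across scales, which gives the correct logarithm when $d=2$.

**Lemma A.3.** *If $P_0,\dots,P_J$ are orthogonal projections in a real Hilbert space, then, for every $x$,*
$$\langle x,x-P_0\cdots P_Jx\rangle\le2\sum_{j=0}^J\|x-P_jx\|^2 .$$

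*Proof.* Put $x_{J+1}:=x$ and $x_j:=P_jx_{j+1}$. Let $A$ be the sum on the right, and let $M:=\langle x,x-x_0\rangle\ge0$. By Pythagoras,
$$\sum_j\|x_{j+1}-x_j\|^2=\|x\|^2-\|x_0\|^2=2M-\|x-x_0\|^2\le2M .$$
Since $x_{j+1}-x_j$ is orthogonal to the range of $P_j$, we get $M=\sum_j\langle x-P_jx,\,x_{j+1}-x_j\rangle\le\sqrt{2AM}$. $\square$

#### A.2.2 Proof of Theorem 3.1

*Step 1: coordinates.* Let $\varpi$ be the product probability measure on $[0,1)^d$ under which $w_1$ and $w_d$ are uniform and, for $1<i<d$, $w_i$ has density proportional to $\sin^{d-i}(\pi w_i)$. All its factors are log-concave. Let $\sigma(w)$ be the unit vector with spherical angles $\pi w_2,\dots,\pi w_{d-1},2\pi w_d$. The map $\sigma$ is $2\pi$-Lipschitz. Under $\varpi$, $\sigma(w)$ is uniform on the sphere and independent of $w_1$.

*Step 2: one projection for each scale.* Let $W=(W_1,\dots,W_n)$ have law $\varpi^{\otimes n}$. Let $\mathcal G_j$ be the finite $\sigma$-field that records which dyadic cube of side $2^{-j}$ contains each $W_t$. Let $H_j$ be the vector formed by the sums $\sum_tz_t\mathbf 1_A(W_t)$, where $A$ ranges over these cubes. It has $k2^{jd}$ coordinates.

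Fix $J\ge0$. For $j<J$, apply Lemma A.2 to the conditional law of $W$ on each atom of $\mathcal G_j$, with $g=H_{j+1}$ and $l=2^{-j}$. This gives a finite $\sigma$-field $\mathcal P_j\supset\mathcal G_j$. Put $\mathcal P_J:=\mathcal G_J$, and let $P_j$ be conditional expectation given $\mathcal P_j$. For $j<J$,
$$P_jH_{j+1}=\mathbb E[H_{j+1}\mid\mathcal G_j],\qquad\mathbb E\|W-P_jW\|^2\le2^{d+3}k\,2^{j(d-2)}.\tag{A.1}$$
Moreover, $\mathbb E\|W-P_JW\|^2\le nd\,4^{-J}$.

*Step 3: resampling.* Put $W^0:=W$. For $j=0,\dots,J$, draw $W^{j+1}$ from $\varpi^{\otimes n}$ conditioned on the atom of $\mathcal P_j$ that contains $W^j$. Then $W':=W^{J+1}$ has law $\varpi^{\otimes n}$, and $\mathbb E[\Xi(W')\mid W]=P_0\cdots P_J\,\Xi$ for every bounded measurable $\Xi$.

For a bounded measurable $f$ on the cube, put $\Xi_f:=\sum_tz_tf(W_t)$. Let $f_j$ be obtained by averaging $f$ under $\varpi$ on each dyadic cube of side $2^{-j}$. Then $P_J\Xi_f=\Xi_{f_J}$. For $j<J$, $\Xi_{f_{j+1}}$ is a linear function of $H_{j+1}$, so (A.1) gives $P_j\Xi_{f_{j+1}}=\Xi_{f_j}$. Therefore
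$$\mathbb E\Big[\sum_tz_tf(W_t')\,\Big|\,W\Big]=\sum_tz_t\int f\,{\rm d}\varpi .\tag{A.2}$$

Take $J:=\max\{0,\lfloor d^{-1}\log_2(n/k)\rfloor\}$. Lemma A.3 in $L^2(\varpi^{\otimes n};\mathbb R^{nd})$ gives
$$\mathbb E\|W-W'\|^2=2\,\mathbb E\langle W,W-P_0\cdots P_JW\rangle\lesssim k\sum_{j<J}2^{j(d-2)}+n4^{-J}\lesssim n\,r_d(k/n),\tag{A.3}$$
with constants depending only on $d$.

*Step 4: passage to the ball.* Let $R(\theta):=2\,{\rm dist}(\theta,\mathbb Z)$. Let $(\alpha,\chi,O)$ be uniform on $(\mathbb R/\mathbb Z)\times\{-1,1\}\times{\rm O}(d)$ and independent of $(W,W')$. Define
$$\Theta(w):=R(\alpha+\chi w_1)\,O\sigma(w),\qquad U_t:=\Theta(W_t),\qquad U_t':=\Theta(W_t').$$
For each value of $(\alpha,\chi,O)$, the map $\Theta$ pushes $\varpi$ to $\mu_d$ and is Lipschitz with a universal constant. So both samples have law $\mu_d^{\otimes n}$, and (A.3) bounds the first term of (3.3). To get (3.2), apply (A.2) to $f\circ\Theta$ given $(\alpha,\chi,O)$, then condition on $U_1,\dots,U_n$, and let $f$ range over a countable dense subset of $\mathcal C(\mathbb B)$.

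For the second term of (3.3), fix $t$ and condition on $(W,W')$. Put $\theta:=\alpha+\chi W_{t1}$, $\delta:=W'_{t1}-W_{t1}$, $\sigma:=\sigma(W_t)$, and $\sigma':=\sigma(W_t')$. Then $\theta$, $\chi$, and $O$ are independent and uniform. Invariance under the orthogonal maps fixing $\sigma$ gives $\mathbb E[O\sigma'\mid O\sigma]=\langle\sigma,\sigma'\rangle O\sigma$. Thus $U_t=R(\theta)O\sigma$, while
$$\mathbb E[U_t'\mid W,W',\theta,O\sigma]=\tfrac12\{R(\theta+\delta)+R(\theta-\delta)\}\,\langle\sigma,\sigma'\rangle\,O\sigma .$$
The distance between these two vectors is at most
$$\tfrac12|R(\theta+\delta)+R(\theta-\delta)-2R(\theta)|+\tfrac12\|\sigma-\sigma'\|^2 .$$
The distributional derivative $R''$ has total variation $8$ on $\mathbb R/\mathbb Z$, so the first summand has mean at most $4\delta^2$ over $\theta$. By Jensen's inequality, $\mathbb E\|\mathbb E[U_t'-U_t\mid U_t]\|\lesssim\mathbb E\|W_t'-W_t\|^2$. Sum over $t$ and use (A.3). $\square$

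### A.3 Convergence rates

#### A.3.1 Proof of Theorem 3.2

Put $w:=W_1(\nu,\mu_d)$ and $\phi(x):=x\,r_d(k/x)$, with $\phi(0):=0$. The function $\phi$ is concave and increasing. For a finite set $I$, define
$$\mathcal E(I):=\min_\pi\sum_{t\in I}\int\big\{\ell_t(u)+\|u-U_t\|^2\big\}\,\pi_t({\rm d}u),$$
where $\pi$ ranges over the feasible set of (3.1). Feasible families for disjoint index sets can be joined, so $\mathcal E$ is subadditive over disjoint unions.

*Step 1: independent pairs.* Suppose that the pairs indexed by $I$ are independent, with $Y_t\sim{\rm P}(\cdot|S_t)$ given $S_t$. Condition on $(S_t)_{t\in I}$. The $U_t$ are then i.i.d. with law $\mu_d$. Draw $(U_t')$ given $(U_t)$ from the coupling of Theorem 3.1 with $z_t=Z_t$.

Fix a point $y_t$ in the support of ${\rm P}(\cdot|S_t)$. We have $\ell_t(U_t')=\varphi_{S_t}(U_t')-\varphi_{S_t}(U_t)+\langle Y_t,U_t-U_t'\rangle$. Since $U_t'$ and $U_t$ have the same law and $Y_t$ is a function of $U_t$,
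$$\mathbb E\,\ell_t(U_t')=\mathbb E\langle Y_t-y_t,\,U_t-U_t'\rangle\le D\,\mathbb E\big\|\mathbb E[U_t'-U_t\mid U_t]\big\| .$$

Now move each $U_t'$ to a point $U_t''$ by the kernel of a $W_1$-optimal coupling from $\mu_d$ to $\nu$. By (3.2), the conditional laws of the $U_t''$ given $(U_t)_{t\in I}$ are feasible. Moreover, $\mathbb E\|U_t''-U_t'\|=w$ and
$$\ell_t(U_t'')+\|U_t''-U_t\|^2\le\ell_t(U_t')+2\|U_t'-U_t\|^2+(D+4)\|U_t''-U_t'\| .$$
Hence (3.3) gives
$$\mathbb E\,\mathcal E(I)\lesssim\phi(|I|)+|I|\,w .\tag{A.4}$$

*Step 2: regeneration.* Let $I\subset\{1,\dots,T+1\}$ be an arithmetic progression of step $q$ and length $n$. We use the splitting construction of Athreya and Ney (1978) and Nummelin (1978). Write the kernel in Assumption 2.3 as $\varepsilon\zeta+(1-\varepsilon)K$. The pairs indexed by $I$ can be generated as follows. At each index after the first, toss an independent coin with success probability $\varepsilon$. Draw $S_t$ from $\zeta$ after a success, and from $K(\cdot|S_{t-q},Y_{t-q})$ otherwise. Then draw $Y_t$ from ${\rm P}(\cdot|S_t)$.

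Start a *block* at the first index and at each success. Given the coins, the blocks are independent. Let the *class* $I^j$ consist of the indices in position $j$ of their block. Given the coins, the pairs in one class satisfy the hypothesis of Step 1. An index in $I^j$ requires $j-1$ consecutive failures, so
$$\mathbb E|I^j|\le n(1-\varepsilon)^{j-1}.\tag{A.5}$$
By subadditivity, (A.4), and Jensen's inequality,
$$\mathbb E\,\mathcal E(I)\lesssim\sum_{j\ge1}\phi\big(2T(1-\varepsilon)^{j-1}\big)+Tw\lesssim T(\gamma_T+w).\tag{A.6}$$
To check the last bound, note that there is only one nonzero term if $\varepsilon=1$. If $d\ge3$, then $\phi(x)\le k^{2/d}x^{1-2/d}$ and the series is geometric. If $d=2$, at most $1+\varepsilon^{-1}\log(2T/k)$ terms have argument at least $k$, each of these is at most $2\phi(T)$, and the remaining terms sum to at most $k/\varepsilon$.

The set $\{1,\dots,T\}$ is a union of at most $q$ such progressions, so $\mathbb E\,\mathcal E(\{1,\dots,T\})\lesssim T(\gamma_T+w)$ as well.

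*Step 3: comparison.* Without regressors, this step is the stability argument of Manole et al. (2024). Let $I$ be $\{1,\dots,T\}$ or $I_T$. Let $\widehat\pi$ solve (3.1), and let $\pi$ attain $\mathcal E(I)$. Fix a continuous $B$, and put $f_t:=\varphi_{S_t}-Z_t^\top B$ and $a_t:=a_B(S_t)$.

Feasibility gives $\sum_t\int Z_t^\top B\,{\rm d}(\widehat\pi_t-\pi_t)=0$. Optimality of $\widehat\pi$ then gives
$$\sum_t\int\ell_t\,{\rm d}(\widehat\pi_t-\pi_t)\le\sum_t\int f_t\,{\rm d}(\widehat\pi_t-\pi_t).$$
Whichever of its two values $a_t$ takes,
$$\int f_t\,{\rm d}(\widehat\pi_t-\pi_t)\le a_t+\int\|u-U_t\|^2\,\pi_t({\rm d}u)+\sqrt{a_t}\int\|u-U_t\|\,\widehat\pi_t({\rm d}u).$$
Put $\mathcal L:=\sum_{t\in I}\mathbb E\,\ell_t(\widehat U_t)<\infty$ and $\mathcal M:=\sum_{t\in I}\mathbb E\,a_t$. Since $a_t$ is a function of $S_t$, Lemma 2.1(i) and the Cauchy–Schwarz inequality yield
$$\mathcal L\le\mathbb E\,\mathcal E(I)+\mathcal M+\sqrt{\kappa\mathcal M\mathcal L}.$$
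Hence $\mathcal L\le2\,\mathbb E\,\mathcal E(I)+(2+\kappa)\mathcal M$. Taking the infimum over $B$ and using Step 2, we obtain
$$\sum_{t\in I}\mathbb E\,\ell_t(\widehat U_t)\lesssim T\,\Gamma_T .\tag{A.7}$$
This is the first claim. The second follows from Lemma 2.1(i). $\square$

#### A.3.2 Proof of Theorem 3.3

(i) Let $n:=|I_T|$. If $n=1$, then $T<q$ and the claim is trivial, because $\gamma_T\ge1/T$. Otherwise $n-1\ge T/(2q)$.

Choose a solution of (3.1) on $I_T$ that is equivariant under permutations of the pairs. Since the solution set is convex, one is obtained by averaging a measurable selection over all permutations. Put $\lambda_t:=\int\ell_t\,{\rm d}\widehat\pi_t\in[0,2D]$.

Given $\mathcal F_T$, the vector $Y_{T+1}$ has a density, so $\widehat\psi_T$ is a.s. differentiable at $Y_{T+1}$. Hence $\widehat{\mathbf F}_T(Y_{T+1})$ is the mean of $\widehat\pi_{T+1}$. By convexity, its loss is at most $\lambda_{T+1}$.

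Generate the pairs in $I_T$ as in Step 2 above, and let $N$ be the number of successes. Condition on $N\ge1$, on its value, and on the length of the first block. The lengths of the other $N$ blocks are then uniform over the compositions of their total into $N$ positive parts. Given the lengths, all blocks are independent, and the law of each block after the first depends only on its length. So permuting these $N$ blocks preserves the joint law.

By equivariance, $\lambda_t$ has the same conditional mean at the last index of each of these $N$ blocks. The index $T+1$ is one of them. Consequently,
$$\mathbb E\,\lambda_{T+1}\le\frac2{\varepsilon(n-1)}\sum_{t\in I_T}\mathbb E\,\lambda_t+2D\,\mathbb P\Big(N<\frac{\varepsilon(n-1)}2\Big).$$
The first term is $\lesssim\Gamma_T$ by (A.7). The second is $\lesssim1/T$ by Chebyshev's inequality. Lemma 2.1(i) gives the other claim in (i).

(ii) Put $V:=\widehat{\mathbf F}_T(Y_{T+1})$. Almost surely, $Y_{T+1}\in\widehat{\mathcal R}_T(\tau)$ if and only if $\|V\|\le\tau$. Also, $\mathbb P(\|U_{T+1}\|\le\tau\mid\mathcal F_T)=\tau$. The claim follows from (i) and
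$$\int_0^1\big|\mathbf 1\{\|V\|\le\tau\}-\mathbf 1\{\|U_{T+1}\|\le\tau\}\big|\,{\rm d}\tau\le\|V-U_{T+1}\| .$$

(iii) Write $\mathbf Q:=\mathbf Q(\cdot|S_{T+1})$ and $\delta(u):=\|\widehat{\mathbf F}_T(\mathbf Q(u))-u\|$. On $\mathcal K_\rho$, the measure $\mu_d$ is comparable to Lebesgue measure. So (i) and Lemma 2.1(ii) give $\mathbb E\int_{\mathcal K_\rho}\delta^2\,{\rm d}u\lesssim\Gamma_T$.

Fix $u\in\mathcal K$ and $0<\eta\le\rho/5$. Suppose that, for every unit vector $e$, the ball of radius $\eta$ around $u+4\eta e$ contains a point $u_e$ with $\delta(u_e)\le\eta$. Then $v_e:=\widehat{\mathbf F}_T(\mathbf Q(u_e))$ satisfies
$$\langle v_e-u,e\rangle\ge2\eta,\qquad\|v_e-u\|\le6\eta .$$
So $u$ is interior to the convex hull of the $v_e$, and hence to the domain of the conjugate $\widehat\psi_T^*$. It follows that $\widehat{\mathbb Q}_T(u)=\partial\widehat\psi_T^*(u)$ is nonempty. For $y\ne\mathbf Q(u)$ in this set, let $e$ be the direction of $y-\mathbf Q(u)$. Monotonicity of $\partial\widehat\psi_T$ gives
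$$2\eta\|y-\mathbf Q(u)\|\le\langle y-\mathbf Q(u),v_e-u\rangle\le\langle\mathbf Q(u_e)-\mathbf Q(u),v_e-u\rangle\le30L\eta^2 .$$
Thus $\Delta_T(u)\le15L\eta$.

Consequently, if $\Delta_T(u)>15L\eta$, the set $\{\delta>\eta\}$ fills at least a fraction $5^{-d}$ of the ball of radius $5\eta$ around $u$. By Fubini's theorem,
$${\rm Leb}\{u\in\mathcal K:\Delta_T(u)>15L\eta\}\le5^d\,{\rm Leb}\{u\in\mathcal K_\rho:\delta(u)>\eta\}.$$
Multiplying by $\eta$ and integrating over $(0,\rho/5)$ gives $\int_{\mathcal K}(\Delta_T\wedge3L\rho)^2\,{\rm d}u\lesssim\int_{\mathcal K_\rho}\delta^2\,{\rm d}u$, which implies (iii). $\square$

#### A.3.3 Proof of Theorem 3.4

*Step 1: duality.* Since the regressors span the constants, a feasible $\pi$ satisfies $\sum_t\pi_t=T\mu_d$. So the feasible families are exactly those of the form $\pi_t=x_t\mu_d$, where $\int x\,{\rm d}\mu_d=\mathbf 1$ and $x(u)$ lies in the polytope
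$$\Pi:=\Big\{x\in\mathbb R_+^T:\sum_tx_tZ_t=\sum_tZ_t\Big\}.$$
The optimal value is a finite concave function of the prescribed mean $\int x\,{\rm d}\mu_d\in\Pi$. The point $\mathbf 1$ is in the relative interior of $\Pi$, so there is a supergradient $b$ at $\mathbf 1$. The value of (3.1) therefore equals
$$\sum_tb_t+\int\max_{x\in\Pi}\sum_tx_t\big(\langle u,Y_t\rangle-b_t\big)\,\mu_d({\rm d}u).$$
The inner linear program has a piecewise affine dual solution $B(u)$. The pair $(b,B)$ solves the dual of (3.1), with no duality gap.

Put $g_t(u):=\widehat b_t+Z_t^\top\widehat B(u)-\langle u,Y_t\rangle\ge0$. Under (2.1), every feasible $\pi$ satisfies
$$\sum_t\int g_t\,{\rm d}\pi_t=\sum_t\int\langle u,Y_t\rangle\,{\rm d}(\widehat\pi_t-\pi_t)=\sum_t\int\ell_t\,{\rm d}(\pi_t-\widehat\pi_t).\tag{A.8}$$

*Step 2: observations with rank near $u$.* We may assume $h\ge\gamma_T^{1/2}$, since otherwise the claim is trivial. Consider the Markov kernel that jumps from $u$ to $v$ with $\mu_d$-density
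$$ch^{-d}\,\mathbf 1\{u,v\in\mathcal K_\rho,\ \|u-v\|\le3h\}$$
and otherwise stays at $u$, where $c$ is a small constant. It is symmetric, so it preserves $\mu_d$. Applying it to each $\widehat\pi_t$ therefore gives a feasible $\pi$.

For $v\in\mathcal K_\rho$, we have $\|\nabla\ell_t(v)\|=\|\mathbf Q(v|S_t)-Y_t\|\le\max(L,D/\rho)\|v-U_t\|$. By convexity, a jump from $u$ to $v$ raises $\ell_t$ by at most $3h\|\nabla\ell_t(v)\|\lesssim h(\|u-U_t\|+h)$. So (A.8) and Theorem 3.2 give
$$\mathbb E\sum_t\int g_t\,{\rm d}\pi_t\lesssim Th^2.\tag{A.9}$$

Fix a coordinate $i$. Let $\delta_t(u)$ be the absolute value of the $i$th coordinate of $(\widehat\beta_h(u)-\beta(u))^\top Z_t$. Put $\chi_t(u):=\mathbf 1\{\|u-U_t\|\le h\}$ and $w_t:=\int\chi_t\,{\rm d}\widehat\pi_t$. If $u\in\mathcal K$ and $\chi_t(u)=1$, then
$$h\,\delta_t(u)\le g_t(u)+g_t(u+he_i)+Lh^2,$$
and the jump part of $\pi_t$ has Lebesgue density $\gtrsim w_th^{-d}$ at both $u$ and $u+he_i$. By (A.9),
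$$\mathbb E\sum_tw_th^{-d}\int_{\mathcal K}\chi_t\delta_t\,{\rm d}u\lesssim Th .$$
Markov's inequality and Theorem 3.2 give $\mathbb E\sum_t(1-w_t)\lesssim T\gamma_T^{1/2}/h$. Since $\mathbf 1\{\delta_t>\lambda\}\le w_t\delta_t/\lambda+1-w_t$, we obtain
$$\mathbb E\int_{\mathcal K}\frac1{Th^d}\sum_t\chi_t(u)\,\mathbf 1\{\delta_t(u)>\lambda\}\,{\rm d}u\lesssim\frac h\lambda+\frac{\gamma_T^{1/2}}h.\tag{A.10}$$

*Step 3: all observations.* Fix $u\in\mathcal K$ and put $m:=\mathbb E\,\chi_t(u)\asymp h^d$. The set $\{t:\delta_t(u)>\lambda\}$ belongs to the family
$$\mathcal V:=\big\{\{t:|\theta^\top Z_t|>\lambda\}:\theta\in\mathbb R^k\big\},$$
whose Vapnik–Chervonenkis dimension is $O(k)$. On any $N$ indices, the expected supremum of Rademacher sums over such a family is $O(\sqrt{kN})$ (van der Vaart and Wellner, 1996, Theorem 2.6.4 and Corollary 2.2.8).

Consider a class $I^j$ from Section A.3.1, given the coins and its covariates. There the $\chi_t(u)$ are i.i.d. Bernoulli variables with mean $m$. Symmetrize, and apply the preceding bound to the indices with $\chi_t(u)=1$. This gives
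$$\mathbb E\sup_{A\in\mathcal V}\Big|\sum_{t\in A\cap I^j}(\chi_t(u)-m)\Big|\lesssim\sqrt{km|I^j|}.$$
By (A.5), the sum of these bounds over all classes of all $q$ progressions has expectation $\lesssim\sqrt{kmT}$. Therefore
$$\mathbb E\,\frac1T\sum_t\mathbf 1\{\delta_t(u)>\lambda\}\lesssim\mathbb E\,\frac1{Th^d}\sum_t\chi_t(u)\mathbf 1\{\delta_t(u)>\lambda\}+\sqrt{\frac k{Th^d}} .$$
Since $k/T\le\gamma_T^{d/2}$ and $h\ge\gamma_T^{1/2}$, the last term is at most $\gamma_T^{1/2}/h$. Integrate over $\mathcal K$ and use (A.10). Finally, replace $\lambda$ by $\lambda/\sqrt d$ and sum over $i$. $\square$

#### A.3.4 Proof of Corollary 4.1

We have $\|\varphi_s\|_\infty\le\mathbb E[\|Y_1\|\mid S_1=s]+D$. So $s\mapsto\varphi_s$ is Bochner integrable with values in the separable space $\mathcal C(\mathbb B)$. It can thus be approximated in $L^1$ by finite sums $\sum_i\mathbf 1_{A_i}(s)f_i$ with $f_i\in\mathcal C(\mathbb B)$. Approximate each $\mathbf 1_{A_i}$ by some $z^\top\theta_i$, and take $B=\sum_i\theta_if_i$. This shows that $\mathcal A_T\to0$. The other two terms of $\Gamma_T$ tend to zero by assumption. $\square$

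### A.4 Proof of Theorem 3.5

We perturb a fixed potential, as in Hütter and Rigollet (2021), at all scales and in $k$ groups at once, and then apply Assouad's method.

*Step 1: the perturbations.* Let $\psi_0(y):=\|y\|^{d+1}/(d+1)$. Its gradient pushes the uniform density $p_0$ on $\mathbb B$ to $\mu_d$. Choose a closed cube $C$ with $\nabla\psi_0(C)\subset\mathcal K$.

Take a compactly supported orthonormal wavelet basis of class $\mathcal C^2$. At each level $j\ge j_0$, with $j_0$ depending on $C$, select $\asymp2^{jd}$ wavelets $w_{ji}$ with disjoint supports in the interior of $C$. The wavelet characterization of Sobolev spaces (Meyer, 1992) gives
$$\Big\|\nabla\sum_{j,i}\theta_{ji}w_{ji}\Big\|_{L^2}^2\gtrsim\sum_{j,i}4^j\theta_{ji}^2.\tag{A.11}$$
Put $J:=j_0+\lfloor d^{-1}\log_2(T/k)\rfloor$. For signs $\omega=(\omega_{ji})$ and a small constant $c_1$, define
$$\psi_\omega:=\psi_0+c_1\sqrt{k/T}\sum_{j=j_0}^J4^{-j}\sum_i\omega_{ji}w_{ji}.$$
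Then $\|\psi_\omega-\psi_0\|_{\mathcal C^2}\lesssim c_1\sqrt{k/T}\,2^{Jd/2}\lesssim c_1$.

For small $c_1$, the function $\psi_\omega$ is strictly convex, with Hessian bounded above and below on $C$. Its gradient is a homeomorphism of $\mathbb R^d$ that agrees with $\nabla\psi_0$ outside $C$. So it maps $\mathbb B$ onto $\mathbb B$ and $C$ onto $\nabla\psi_0(C)$. It is the center-outward distribution function, on $\mathbb B$, of the density
$$p_\omega=m_d(\nabla\psi_\omega)\det\nabla^2\psi_\omega,$$
where $m_d$ is the density of $\mu_d$. For small $c_1$, we have $p_0/2\le p_\omega\le2p_0$. Changing one sign changes $p_\omega$ by $\lesssim c_1\sqrt{k/T}$ in $L^2$. The Kullback–Leibler divergence between the two densities is therefore $\lesssim c_1^2k/T$.

*Step 2: the models.* Partition $\mathcal S:=\mathbb B$ into sets $A_1,\dots,A_k$ of equal volume, and take their indicators as regressors. Given sign arrays $\omega^1,\dots,\omega^k$, let ${\rm P}(\cdot|s)$ have density $p_{\omega^g}$ for $s\in A_g$. Then (2.1) and Assumptions 2.1 and 2.2 hold with constants free of $k$ and $T$.

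For regression, let the pairs be i.i.d. with $S_t$ uniform. For autoregression, let $S_1$ be uniform and $S_{t+1}=Y_t$. Assumption 2.3 then holds with $q=2$ and $\varepsilon=1/2$.

In both cases $\mathbb P(S_t\in A_g)\le2/k$. Let $\mathbb P_+$ and $\mathbb P_-$ be the laws of the data under two models that differ in one sign of $\omega^g$. By the chain rule, their divergence is $\lesssim c_1^2$. For small $c_1$, their total variation distance is thus at most $1/2$. It follows that
$$(\mathbb P_+\wedge\mathbb P_-)(S_{T+1}\in A_g)\ge\frac1{4k}.\tag{A.12}$$
For regression, this holds because $S_{T+1}$ is uniform and independent of the other data. For autoregression, the data are $S_1,\dots,S_{T+1}$, and under both laws $S_{T+1}$ has conditional density at least $p_0/2$ given $S_1,\dots,S_T$.

*Step 3: reduction to testing.* Given $\widetilde{\mathbf F}$, let $\widetilde\omega$ minimize $\|\widetilde{\mathbf F}-\nabla\psi_\omega\|_{L^2(C)}$. On $\{S_{T+1}\in A_g\}$, Lemma 2.1(ii), the triangle inequality, and (A.11) show that the expected loss given $\mathcal F_T$ is at least a constant times
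$$\|\nabla\psi_{\widetilde\omega}-\nabla\psi_{\omega^g}\|_{L^2(C)}^2\gtrsim c_1^2\,\frac kT\sum_{j,i}4^{-j}\,\mathbf 1\{\widetilde\omega_{ji}\ne\omega^g_{ji}\}.$$

Given $\widetilde{\mathbf Q}$, choose instead the quantile map $\mathbf Q_{\widetilde\omega}:=(\nabla\psi_{\widetilde\omega})^{-1}$ nearest to it in the truncated $L^2(\mathcal K,\mu_d)$ distance. The same lower bound follows. Indeed, any two of these quantile maps differ by at most $2$, and $\nabla\psi_{\widetilde\omega}$ is Lipschitz on $\mathbb B$, so that, for $y=\mathbf Q_{\omega^g}(u)$,
$$\|\nabla\psi_{\widetilde\omega}(y)-\nabla\psi_{\omega^g}(y)\|\lesssim\|\mathbf Q_{\omega^g}(u)-\mathbf Q_{\widetilde\omega}(u)\| .$$

Now average over independent uniform signs. By (A.12), each event $\{S_{T+1}\in A_g,\ \widetilde\omega_{ji}\ne\omega_{ji}^g\}$ has probability at least $1/(8k)$. Summing over $g$, $j$, and $i$, the average risk is at least a constant times
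$$\frac kT\sum_{j=j_0}^J2^{j(d-2)}\asymp r_d(k/T).\qquad\square$$
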